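\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\opt}{\texttt{opt}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\begin{document}
\title{Opting In, by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blum, Caragiannis, Haghtalab, Procaccia, Procaccia, and Vaish showed that if the vertices of an arbitrary graph are assigned to players at random, then, under certain conditions, any fixed optimal matching is likely to be almost \emph{individually rational}: no player can do much better by matching his own vertices alone. Their proof rests on the Edmonds-Gallai Decomposition and on a concentration inequality obtained by the entropy method. We prove the same theorem, in both of its cases and with no loss in the constants, by two short inductions on the number of vertices. The only results we use without proof are the inequalities of Markov and Hoeffding.
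\end{abstract}

\section{Introduction}
\label{sec:intro}

A matching market works only if its participants are willing to join it. In \emph{kidney exchange}, the vertices of a directed graph are patient-donor pairs, the edges record medical compatibility, and a \emph{matching} is a collection of vertex-disjoint short cycles. Each vertex belongs to a hospital, or \emph{player}, who may opt out and match his vertices among themselves. A matching is \emph{individually rational} if no player would match more of his vertices this way. In the worst case, optimal matchings are far from having this property~\cite{AR14}.

Blum et al.~\cite{BCH+17} showed that the difficulty nearly vanishes when ownership is random, even though the graph remains arbitrary. Their statement is elementary, but its proof draws on the structure theory of maximum matchings and on the entropy method. Is that machinery needed? In this paper we show that it is not.

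\subsection{Our Approach}

Let $m$ be the number of vertices covered by an optimal matching, and consider a player who owns each vertex independently with probability $p$. His share of a fixed optimal matching is binomial with mean $pm$. So the task is to show that his best internal matching is unlikely to exceed $pm$ by much more than $\sqrt{m}$.

The obstacle is that the internal matching depends on all $n$ vertices of the graph, and $n$ may be far larger than $m$. We get around this by comparing the player with an imaginary, slightly larger one. The \emph{exponential moment} of the real player's optimum is bounded in terms of the \emph{mean} of the larger player's optimum. This comparison has no error term, so it can be proved one vertex at a time, and $n$ never enters. The two means are close, because the real player is obtained from the larger one by deleting a small random fraction of the vertices, and only deletions among the at most $m$ matched vertices do any harm.

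\subsection{Our Results and Techniques}

In \S\ref{sec:opt} we give a new proof of the main theorem of Blum et al.~\cite[Theorem 2.2]{BCH+17}.

\medskip
\noindent\textbf{Theorem~\ref{thm:main} (informally stated).} \emph{Suppose that either only 2-cycles are allowed and all ownership probabilities are at most $1/2$, or cycles have constant length and all ownership probabilities are reciprocals of integers. Fix any optimal matching, of size $m$. With probability at least $1-\delta$, none of the $k$ players gains more than $O(\sqrt{m\ln(k/\delta)})$ by opting out.}
\medskip

Like the original, the proof consists of a bound on the expectation and a bound on the upper tail. We simplify both.

For the expectation in the case of 2-cycles, Blum et al.\ build an edge partition from the Edmonds-Gallai Decomposition, verify that it preserves the optimum, and analyze three types of pieces, two of them by evaluating binomial sums. We induct directly on the desired inequality. What remains is one alternating path and the observation that a random set has odd size with probability at least $p$.

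For the tail, they apply an exponential version of the Efron-Stein inequality~\cite[Theorem 12]{BLB04}, whose proof goes through the tensorization of entropy and a logarithmic Sobolev inequality. We obtain the same tail bound from the comparison described above, whose inductive step is a single line.

\subsection{Related Work}

Individual rationality in kidney exchange was studied in random graph models by Ashlagi and Roth~\cite{AR14} and by Toulis and Parkes~\cite{TP15}. The model with an arbitrary graph and random owners is due to Blum et al.~\cite{BCH+17}, and theirs is the only earlier proof of Theorem~\ref{thm:main} that we know of. We keep their division into two lemmas, their use of Hoeffding's inequality to combine the lemmas, and their symmetry argument for integral $1/p$. They also prove a lower-tail bound using self-bounding functions. That bound serves the analysis of their mechanism rather than the main theorem, and we do not revisit it.

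The idea of comparing two sampling rates is due to Alon et al.~\cite[Theorem 3]{AGP+25}, who introduced a \emph{bicriterion} concentration inequality for monotone Lipschitz functions in their work on prophet inequalities. Our Lemma~\ref{lem:compare} is the exponential-moment form of that inequality, for equal probabilities. They, too, rely on the entropy method. Our contribution at this point is the direct inductive proof, together with the deletion argument that turns the comparison into an ordinary tail bound for matchings.

Finally, the case split in \S\ref{sec:exp} is borrowed from the standard inductive proof of the Tutte-Berge formula (see Schrijver~\cite[\S24.1]{Sch03}). Claim~\ref{claim:gallai} is a classical lemma of Gallai~\cite{Gal63}, and we include the usual alternating-path argument for it so that nothing is left out.

\section{Players Gain Little by Opting Out}
\label{sec:opt}

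Let $G$ be a finite directed graph with vertex set $V$. A matching is a collection of vertex-disjoint cycles, each of length at most $L$, and its size is the number of vertices it covers. We write $\opt(G)$ for the set of vertices covered by some maximum cardinality matching, which is fixed in advance. Each vertex is then assigned independently to one of $k$ players, going to player $i$ with probability $p_i$. The vertices of player $i$ induce the subgraph $H_i$, and $\opt(G)\restriction H_i$ denotes those among them that lie in $\opt(G)$.

\begin{theorem}[Blum et al.~\cite{BCH+17}]
\label{thm:main}
Suppose that either
\begin{enumerate}
\item only 2-cycles are allowed (so $L=2$), and $p_i\le 1/2$ for all $i\in[k]$; or
\item cycles of length up to $L$ are allowed, and $1/p_i$ is an integer for all $i\in[k]$.
\end{enumerate}
Then for every $\delta\in(0,1)$,
\[
\Pr\left[\forall i\in[k],\ |\opt(H_i)|-|\opt(G)\restriction H_i|\le (2L+1)\sqrt{|\opt(G)|\ln\frac{2k}{\delta}}\,\right]\ge 1-\delta.
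\]
\end{theorem}

For constant $L$ the bound is $O(\sqrt{|\opt(G)|\ln(k/\delta)})$, as in the original statement. Indeed, $\ln(2k/\delta)\le 2\ln(k/\delta)$ when $k\ge2$, and a lone player gains nothing by opting out.

For $X\subseteq V$, let $f(X)=|\opt(G[X])|$, and let $m=f(V)$. Deleting a vertex destroys at most one cycle of a matching, so
\begin{equation}
\label{eq:lip}
0\le f(X\cup\{v\})-f(X)\le L\qquad\text{for all } X\subseteq V \text{ and } v\in V.
\end{equation}
For a finite set $W$, let $W_p$ be the random subset that contains each element independently with probability $p$. Thus $|\opt(H_i)|$ is distributed as $f(V_{p_i})$.

The theorem follows from two lemmas, which we state now and prove in \S\ref{sec:exp} and \S\ref{sec:tail}.

\begin{lemma}
\label{lem:exp}
If (i) only 2-cycles are allowed and $p\le1/2$, or (ii) $1/p$ is an integer, then $\E[f(V_p)]\le pm$.
\end{lemma}

\begin{lemma}
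\label{lem:tail}
If $p\le 1/2$ and $m>0$, then for every $t>0$,
\[
\Pr\big[f(V_p)\ge \E[f(V_p)]+t\big]\le\exp\left(-\frac{t^2}{4L^2m}\right).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $m=0$, or if some $p_i$ equals $1$, nobody gains by opting out. Otherwise, in both cases of the theorem, $p_i\le1/2$ for all $i$. Let $\tau=\sqrt{m\ln(2k/\delta)}$. Lemmas~\ref{lem:exp} and~\ref{lem:tail} give
\[
\Pr\big[|\opt(H_i)|\ge p_im+2L\tau\big]\le e^{-\tau^2/m}=\frac{\delta}{2k}.
\]
The share $|\opt(G)\restriction H_i|$ is a sum of $m$ independent indicators with mean $p_i$, so Hoeffding's inequality~\cite{Hoe63} gives
\[
\Pr\big[|\opt(G)\restriction H_i|\le p_im-\tau\big]\le e^{-2\tau^2/m}\le\frac{\delta}{2k}.
\]
With probability at least $1-\delta$ none of these $2k$ events occurs, and then every player gains less than $(2L+1)\tau$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exp}}
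\label{sec:exp}

For (ii), give each vertex one of $1/p$ colors, uniformly and independently. Every color class is distributed as $V_p$, and optimal matchings of the classes together form a matching of $G$. Hence $\frac1p\,\E[f(V_p)]\le m$.

For (i), view $G$ as an undirected graph whose edges are the 2-cycles, and note that $f$ takes only even values. We induct on $n=|V|$, the case $n=0$ being trivial. Both sides of the inequality are additive over connected components, so we may assume that $G$ is connected.

Suppose first that some vertex $v$ is covered by every maximum matching, and let $W=V\setminus\{v\}$. Then $f(W)\le m-2$. The vertex $v$ is present with probability $p$, and by~\eqref{eq:lip} it adds at most $2$. So the induction hypothesis yields
\[
\E[f(V_p)]\le \E[f(W_p)]+2p\le p(m-2)+2p=pm.
\]

If there is no such vertex, then $m=n-1$ by Claim~\ref{claim:gallai} below. Whatever happens to the other vertices, the last one makes $|V_p|$ odd with probability either $p$ or $1-p\ge p$. Since $f(V_p)$ is even and at most $|V_p|$,
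\[
\E[f(V_p)]\le \E\big[|V_p|\big]-\Pr\big[|V_p|\text{ is odd}\big]\le pn-p=pm.
\]
It remains to prove the claim.

\begin{claim}[Gallai~\cite{Gal63}]
\label{claim:gallai}
If every vertex of a nonempty connected graph is missed by some maximum matching, then a maximum matching misses exactly one vertex.
\end{claim}

\begin{proof}
Otherwise, choose a maximum matching $M$ and two vertices $u,v$ missed by $M$ so that the distance between $u$ and $v$ is as small as possible. They are not adjacent, as $M$ is maximum, so a shortest path between them has an interior vertex $w$. Let $N$ be a maximum matching that misses $w$, and let $P$ be the component of $w$ in the symmetric difference $M\triangle N$.

This component is an alternating path, possibly with no edges, that has $w$ as an endpoint. Its length is even, or else it would augment $N$. Therefore $M\triangle P$ is a maximum matching that misses $w$. Because $M$ misses $u$ and $v$, either of them can lie on $P$ only as the endpoint other than $w$. So one of them lies off $P$, and is also missed by $M\triangle P$. That vertex is closer to $w$ than $u$ is to $v$, a contradiction.
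\end{proof}

\subsection{Proof of Lemma~\ref{lem:tail}}
\label{sec:tail}

As Blum et al.\ point out, applying the bounded differences inequality to~\eqref{eq:lip} only gives deviations of order $\sqrt n$. The following comparison does not depend on $n$ at all.

\begin{lemma}
\label{lem:compare}
Let $V$ be a finite set, let $s\ge0$, and let $g:2^V\to\R$ satisfy $0\le g(X\cup\{v\})-g(X)\le s$ for all $X\subseteq V$ and $v\in V$. If $p\ge 0$ and $q=e^sp\le1$, then
\[
\E\big[e^{g(V_p)}\big]\le e^{\E[g(V_q)]}.
\]
\end{lemma}

\begin{proof}
We induct on $|V|$; equality holds when $V$ is empty. Pick $v\in V$, let $W=V\setminus\{v\}$, and write
\[
x=\E[g(W_q)],\qquad x+z=\E[g(W_q\cup\{v\})].
\]
Then $0\le z\le s$ and $\E[g(V_q)]=x+qz$. Condition on whether $v\in V_p$, and apply the induction hypothesis to the functions $X\mapsto g(X)$ and $X\mapsto g(X\cup\{v\})$ on $2^W$. Using $e^z-1\le ze^z\le ze^s$, we get
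\[
\E\big[e^{g(V_p)}\big]\le(1-p)e^x+pe^{x+z}=e^x\big(1+p(e^z-1)\big)\le e^x(1+qz)\le e^{x+qz}.\qedhere
\]
\end{proof}

We now prove Lemma~\ref{lem:tail}. Let $\mu=\E[f(V_p)]$. We may assume that $t\le m$, because $0\le f\le m$. Set
\[
s=\frac{t}{2Lm},\qquad q=e^sp.
\]
Since $s\le1/2<\ln2$ and $p\le1/2$, we have $q\le1$.

Draw $V_q$ and fix an optimal matching of $G[V_q]$. Then delete each vertex of $V_q$ independently with probability $1-e^{-s}\le s$, so that the surviving set is distributed as $V_p$. The matching covers at most $m$ vertices, and hence at most $sm$ of them are deleted in expectation. Each such deletion destroys at most one cycle, of length at most $L$, and the intact cycles form a matching on the surviving set. Therefore
\begin{equation}
\label{eq:thin}
\E[f(V_q)]\le\mu+sLm.
\end{equation}

By~\eqref{eq:lip}, Lemma~\ref{lem:compare} applies to $g=sf/L$. Using Markov's inequality, that lemma, and~\eqref{eq:thin}, in this order,
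\begin{align*}
\Pr\big[f(V_p)\ge\mu+t\big]
&\le e^{-s(\mu+t)/L}\;\E\big[e^{sf(V_p)/L}\big]
\le\exp\left(\frac sL\big(\E[f(V_q)]-\mu-t\big)\right)\\
&\le\exp\left(s^2m-\frac{st}{L}\right)
=\exp\left(-\frac{t^2}{4L^2m}\right).
\end{align*}
This proves Lemma~\ref{lem:tail}, and with it Theorem~\ref{thm:main}. \qed

\end{document}
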